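# Bistability and a discontinuous phase transition in the adaptive SIS model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the adaptive SIS model of Gross, D'Lima and Blasius, susceptible vertices rewire their edges away from infected neighbours. Simulations from 2006 indicated bistability and a first-order transition at every positive rewiring rate. We prove both phenomena, for every positive rewiring rate, on sparse Erdős–Rényi graphs of sufficiently large constant mean degree. On an interval of infection rates, small outbreaks die out while large ones persist for a stretched-exponential time. At the invasion threshold, which we locate asymptotically, the endemic level jumps.

## 1. Introduction

### The model

The state is a simple graph $G_t$ on $V=\{1,\dots,n\}$ with $m=\lfloor \mu n/2\rfloor$ edges, together with a set $I_t$ of infected vertices. The other vertices are susceptible.

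- Each infected vertex recovers, becoming susceptible again, at rate $1$.
- Each S–I edge infects its susceptible endpoint at rate $\lambda$.
- On each S–I edge $uz$, a rewiring *attempt* occurs at rate $\omega$. The susceptible endpoint $u$, called the *keeper*, draws a *target* $w$ and replaces $uz$ by $uw$. The attempt is *cancelled* if $w=u$ or $w$ is already adjacent to $u$.

In the model of [GDB], the target is a uniform susceptible vertex. In the variant corresponding to [J+, DY, CHY], it is a uniform vertex. All our results hold for both rules. Put
$$R=\frac{\lambda\mu}{1+\omega}.$$

### Previous results

Gross, D'Lima and Blasius [GDB] reported that "the presence of a hysteresis loop and first order transitions is a generic feature of the adaptive model and can be observed at all finite rewiring rates". Their evidence came from simulations and moment closure, as does that of later work such as [M+, HSK]. The recent papers [CSW2, HW] describe the model as having proven difficult to study rigorously. I know of no proof of either phenomenon for any parameter values.

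The closest rigorous results concern other models.

- Without reinfection, discontinuity of the final size was observed by Jiang et al. [J+]. It was proved and characterised by Ball and Britton [BB], Durrett and Yao [DY], and Chen, Hou and Yao [CHY]. The critical SI case is studied in [CHMY].
- For SIS with edges that are temporarily deactivated rather than rewired, survival and extinction phases are established in [CSW1, HW].
- Fernley, Mörters and Ortgiese [FMO] treat SIS with adaptive resampling of whole neighbourhoods. They give conditions for one infected vertex to cause a linear outbreak, and note that their local method does not give long survival.

### New results

Write $\operatorname{vol}_t(B)$ for the total degree of $B\subset V$ in $G_t$, and $e_t(B)$ for the number of edges inside $B$. Let
$$\Theta(t)=\frac{\operatorname{vol}_t(I_t)}{\mu n},\qquad T=\exp(n^{1/7}).$$
Thus $\Theta$ is the degree-weighted prevalence. Let $N(t)$ count the infections in $(0,t]$, including reinfections.

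Say that the epidemic *dies out* if it has fewer than $n$ infections in total and is extinct by time $3n$. Say that it is *$\zeta$-endemic from time $j_0$* if both of the following hold.

- **(E1)** $\int_j^{j+1}\Theta\,dt\ge\zeta$ for every integer $j\in[j_0,T]$.
- **(E2)** Every subinterval of $[j_0,T]$ of length $n^2$ contains a time with $|I_t|\ge\zeta n$.

"Whp" means with probability tending to $1$ as $n\to\infty$, with $\mu,\lambda,\omega$ fixed.

**Theorem 1.** For every $\omega>0$ there are $\delta,\zeta,c_0\in(0,1/2)$ with the following property. Let $0<\eta<\delta$ and $\mu\ge\mu_0(\omega,\eta)$, and let $G_0$ be the Erdős–Rényi graph $G(n,m)$.

(a) If $1-\delta\le R\le2$ and $|I_0|\ge n/2$, then whp the epidemic is $\zeta$-endemic from time $0$.

(b) If $1/2\le R\le1-\eta$ and $|I_0|\le c_0\eta^2n$, then whp it dies out.

(c) If $1-\delta\le R\le2$, then for any $I_0$, whp it either dies out or is $\zeta$-endemic from time $3n$.

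(d) If $1+\eta\le R\le2$ and $I_0=\{1\}$, then with probability bounded away from $0$ it is $\zeta$-endemic from time $3n$.

Parts (a) and (b) give **bistability** for all $R\in[1-\delta,1-\eta]$. Parts (b) and (d) place the invasion threshold at $R=1+o(1)$ as $\mu\to\infty$. Part (c) shows that the transition there is **discontinuous**, because $\zeta$ does not depend on $R$.

The pair approximation misses this behaviour when rewiring is slow. An equilibrium of [GDB, (2)–(4)] with prevalence $i>0$ satisfies
$$\lambda(\mu-i)=1+\omega+(1-\omega)i+\frac{i^2}{1-i},$$
which forces $R>1$ when $\omega\le1$.

We do not treat small $\mu$, locate the lower (persistence) threshold, or determine the order of the transition at that threshold. We have not optimised $\delta$ or $T$.

The main step needs no randomness in the initial graph.

**Theorem 2.** For all $\omega,\varepsilon>0$ there are $\delta,\zeta,\mu_0>0$ with the following property. Let $\mu\ge\mu_0$ and $1-\delta\le R\le2$. Suppose $G_0$ has at most $n/50$ vertices of degree at most $\mu/2$. Then for any $I_0$, whp
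$$\int_j^{j+1}\Theta\,dt\ge\zeta\quad\text{for every integer }j\le T\text{ with }N(j)\ge\varepsilon n .$$

### Method

We use the main idea of Chen, Hou and Yao [CHY]. They measure time by the number of infections. On this clock rewiring has constant speed, and the end of the epidemic is a singular point. They analyse a short window around that point, where few vertices are infected, and control the singular recovery term only through its integral.

With reinfection there is no closed ODE. Instead we prove two statements about the graph at the end of a window in which the epidemic becomes quiet.

1. No subgraph is appreciably supercritical.
2. A positive fraction of the vertices have unusually small degree.

Edges are conserved, so the second statement implies that the remaining vertices span a subgraph of mean degree larger than $\mu$. For two windows of very different lengths, the statements are incompatible.

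The heuristic that broadened degrees favour persistence is from [GDB]. We also adapt the pool of unexposed rewired edges of [BB], and use Sellke's exponential thresholds [S].

## 2. Preliminaries

Throughout, $1/2\le R\le2$, $p=\lambda/(1+\omega)=R/\mu$ and $\Delta=n^{3/4}$. Constants $C,c>0$ depend **only on $\omega$**; in particular $c\le\lambda\mu\le C$. The symbols $O$ and $o$ refer to $n\to\infty$ with all other parameters fixed, uniformly in the initial state. An event is *very likely* if it fails with probability $O(2^{-n^{1/6}})$. The generator is $\mathcal L$.

We use the following notation.

- $d_v$ is the degree of $v$ in $G_0$. We call $v$ a *hub* if $d_v>\Delta$, and *ordinary* otherwise. There are $O(n^{1/4})$ hubs.
- $x_v$ is the number of S–I edges with susceptible endpoint $v$, and $X=\sum_vx_v$.
- $H_v(t)=\lambda\int_0^tx_v\,ds$ is the cumulative hazard of $v$.
- $U_t$ is the set of vertices susceptible throughout $[0,t]$.
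- $g_v(t)$ counts the attempts with target $v$ up to time $t$.

A *counting process* $Y$ is adapted, nondecreasing and integer valued. It starts at $0$ and jumps only at events of the model, including cancelled attempts. Its compensator is $\hat Y$.

**Lemma 1.** Fix $L>0$. Each of the following holds with probability $1-O(e^{-n^{1/5}})$.

(a) If $Y$ has jumps at most $\Delta$, then $|Y-\hat Y|\le n^{0.99}$ at all times when $\min(Y,\hat Y)\le Ln$. For unit jumps the bound improves to $n^{2/3}$.

(b) If $Y_v$, $v\in V$, have unit jumps and $Y=\sum_vY_v$ has jumps at most $\Delta$, then $\sum_v|Y_v-\hat Y_v|\le2\sqrt L\,n$ at all times when $Y\le Ln$.

*Proof.* A martingale $M$ starting at $0$ with jumps bounded by $b$ satisfies Freedman's inequality (see [vdG]):
$$\mathbb P\big(\exists t:|M_t|\ge x,\ \langle M\rangle_t\le a\big)\le2e^{-x^2/(2a+2bx)}.$$
For (a), stop when $\hat Y=2Ln$ and use $\langle Y-\hat Y\rangle\le b\hat Y$.

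For (b), let $M_v=Y_v-\hat Y_v$ and $\phi(x)=\sqrt{x^2+L}$. Then $|\phi'|\le1$ and $\phi''\le L^{-1/2}$, so
$$\sum_v|M_v(t)|\le\sqrt L\,n+\frac{Y(t)}{2\sqrt L}+\sum_v\int_0^t\phi'(M_v(s-))\,dM_v(s).$$
The last term is a martingale with jumps at most $\Delta$ and predictable variation at most $\Delta\hat Y$. It is at most $n^{0.99}$, as in (a). ∎

We apply Lemma 1 to polynomially many processes at once without further comment.

**Lemma 2.** Fix $0<\alpha\le1/24$. With probability $1-O(e^{-n^{1/5}})$, the following hold at all times $t$ with $N(t)\le2\alpha n$.

(i) $\int_0^tX\le C\alpha\mu n$, and the number of attempts is $(\omega/\lambda)N(t)+o(n)\le C\alpha\mu n$.

If $|I_0|\le n/4$, then also $|U_t|\ge2n/3$, and:

(ii) $\sum_{v\in B}g_v(t)\le C\alpha\mu|B|+C\sqrt\mu\,n$ for every $B\subset V$.

(iii) Only $o(n)$ attempts have been cancelled.

*Proof.* Infections and attempts have compensators $\lambda\int X$ and $\omega\int X$, which gives (i). If $|I_0|\le n/4$, targets are drawn from at least $2n/3$ vertices. Hence $\hat g_v\le C\alpha\mu$, and Lemma 1(b) gives (ii).

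For (iii), there are at most $2n$ recoveries, so $\int_0^t(X+|I|)=O(n)$. Whenever an infected vertex has degree at least $\Delta$, we have $X+|I|\ge\Delta$. At most $O(n/\Delta)$ vertices have such a degree at any time. So recoveries at degree at least $\Delta$ have compensator $O(n^2/\Delta^2)$, and there are $O(n^{2/3})$ of them.

An infectious period beginning at degree at least $2\Delta$ must do one of three things:

- end in such a recovery;
- still be running at time $t$ with degree at least $\Delta$;
- contain at least $\Delta$ rewirings away from the vertex.

Thus there are $O(n^{2/3})$ infections at degree at least $2\Delta$. Comparing compensators, $O(n^{2/3})$ attempts have a keeper of degree at least $2\Delta$. Any other attempt is cancelled with probability $O(\Delta/n)$, and (iii) follows. ∎

**Lemma 3.** There is $\theta=\theta(\omega)>0$ with the following property. If $\mu\ge1/\theta$ and $G_0$ is as in Theorem 2, then whp every state up to time $T$ satisfies
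$$\text{at most }n/5\text{ infected vertices have degree at most }\theta\mu.\tag{$*$}$$

*Proof.* Put $\kappa=\max(2,200\omega)$ and $\theta=e^{-\kappa}/(400(1+\omega))$. Let
$$f(d)=\Big(1-\kappa^{-1}\log\big(1+d/(\theta\mu)\big)\Big)_+,\qquad \Phi=\sum_{v\in I}f(\deg v).$$
Then $f(d)\ge1/2$ for $d\le\theta\mu$, and $f(d)=0$ for $d\ge\theta e^\kappa\mu$. Also $f(d-1)-f(d)\le1/(\kappa d)$ and $\Phi_0\le n/50$.

Infections raise $\Phi$ at mean rate at most $\lambda\theta e^\kappa\mu n\le n/200$. Losses of edges raise it at mean rate at most $\omega n/\kappa\le n/200$. Gains of edges cannot raise it, and recoveries lower it at mean rate $\Phi$.

Since $2^x-1\le x$ and $2^{-x}-1\le-x/2$ on $[0,1]$,
$$\mathcal L\,2^\Phi\le2^\Phi(n/100-\Phi/2)\le n2^{n/50}.$$
By optional stopping, $\Phi$ reaches $n/10$ by time $T$ with probability at most $(1+nT)2^{n/50-n/10}$. Finally, $\Phi<n/10$ implies $(*)$. ∎

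## 3. Rewiring exposes almost every vertex

Given $\alpha$, let $\tau$ be the time of the $\lceil\alpha n\rceil$-th infection, and put $\sigma=\alpha^3/256$. Call $v$ *cold* if
$$\tau<\infty,\qquad v\in U_{\tau+1/2},\qquad H_v(\tau+1/2)<\sigma .$$

**Lemma 4.** Let $\alpha\le\alpha_0(\omega)$, $\gamma>0$ and $\mu\ge\mu_0(\omega,\alpha,\gamma)$. From any initial state with $|I_0|\le n/4$, very likely
$$Z:=\sum_{v\text{ ordinary and cold}}(\mu+d_v)\le\gamma\mu n .$$

*Proof.* Let $k_0=\lceil n^{1/6}\rceil$. We show that every set $A$ of size $k$, where $1\le k\le k_0$, satisfies
$$\mathbb P(\text{all vertices of }A\text{ are cold})\le(\gamma/8)^k.\tag{1}$$
This suffices. The weights $\mu+d_v$ are at most $2\Delta$ and sum to at most $2\mu n$. Expanding the power and separating new indices from repeated ones,
$$\mathbb E Z^{k_0}\le(\gamma\mu n/4+2k_0\Delta)^{k_0}\le(\gamma\mu n/2)^{k_0}.$$
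Markov's inequality then gives the lemma.

To prove (1), split $V\setminus A$ into two sets of size at most $n/2$. If all of $A$ is cold, one of them receives at least $\alpha n/2$ of the infections in $(0,\tau]$. At the cost of a factor $2$ in probability, fix this set and call it $V_1$. Put $W_t=U_t\setminus V_1$, so that $|W_t|\ge n/6$ for $t\le\tau$.

*Hidden edges.* When a keeper $u\in V_1$ successfully rewires to a target $w\in W_t$, declare the edge $uw$ hidden. It becomes visible when $u$ or $w$ is infected, or when $w$ draws $u$ as a target. Let $Q_u$ and $P_u$ be the sets of neighbours of $u$ through hidden and visible edges, respectively.

An observer sees everything except the targets of hidden edges and the targets of cancelled attempts by keepers in $V_1$. In particular the observer knows each $|Q_u|$. We claim:

> Given the observations, the sets $Q_u$ are independent, and $Q_u$ is uniform among subsets of $W_t\setminus P_u$ of its size.

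Hidden edges are S–S, so they do not affect the rates of infections, recoveries or attempts. The claim is preserved by each event that involves them.

- In an attempt by $u\in V_1$, the probability of each observable outcome depends on $Q_u$ only through its size. A new hidden target is uniform in $W_t\setminus(P_u\cup Q_u)$.
- If $w\in W_t$ draws $u\in V_1$, the observer learns whether $w\in Q_u$. In either case $w\in P_u$ afterwards.
- If $w\in W_t$ is infected, the observer learns which sets $Q_u$ contain it, and it leaves $W_t$.
- If $u\in V_1$ is infected, $Q_u$ is revealed and emptied.

Also, no vertex of $W_t$ leaves $P_u$ while $u$ is susceptible. This proves the claim.

*Many infections release many hidden edges.* Put $r=\lceil\alpha^2\mu\rceil$. Call a susceptible $u\in V_1$ *rich* if $|Q_u|\ge r$, and *poor* otherwise. Let $b$ be the number of infections of poor vertices by time $\tau$, and let
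$$\Psi=\sum_{u\in V_1}\min(|Q_u|,r).$$
An attempt draws its target from $W_t$ with probability at least $1/6$. Comparing compensators and using Lemma 2(iii), $\Psi$ increases by $1$ at least $\omega b/(6\lambda)-o(n)$ times.

On the other hand, $\Psi(\tau)\le rn$, and infections in $V_1$ decrease $\Psi$ by at most $rn$ in total. Infections of targets decrease it by at most $C\alpha^2\mu n+C\sqrt\mu\,n$, by Lemma 2(ii). Cancelled attempts decrease it by $o(n)$.

Hence $b\le C\alpha^2n\le\alpha n/4$ for $\alpha$ small and $\mu$ large. So, outside an event of probability $O(e^{-n^{1/5}})$, at least $\alpha n/4$ infections of rich vertices occur by time $\tau$.

*Hits.* From now on, stop all counts at the first infection in $A$. Call the infection of a rich vertex $u$ a *hit* if $u$ then has a neighbour in $A$. Given the earlier observations and the identity of $u$, this is certain if $P_u$ meets $A$. Otherwise it has probability at least
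$$1-(1-k/n)^r\ge \frac{rk}{2n}.$$
Put $M=\alpha rk/16$. By Chernoff's bound, the probability of having at least $\alpha n/4$ rich infections but fewer than $M$ hits is at most $e^{-M/4}$.

At each hit before or at $\tau$, mark one edge from $u$ to $A$. Remove the mark when $u$ recovers or an attempt occurs on that edge. Let $J(t)$ be the time integral of the number of marks, and let $D(t)$ count removals.

The process $D$ has unit jumps and compensator $(1+\omega)J$, so $2^De^{-(1+\omega)J}$ is a nonnegative supermartingale. Therefore
$$\mathbb P\big(\exists t:D(t)\ge M/2,\ (1+\omega)J(t)\le M/8\big)\le2^{-M/2}e^{M/8}\le e^{-M/5}.\tag{2}$$
If all of $A$ is cold, then
$$(1+\omega)J(\tau+\tfrac12)\le k\sigma/p\le M/8 .$$
Each mark still present at time $\tau+1/2$ has lasted at least $1/2$, so there are at most $M/4$ such marks. Thus $M$ hits force the event in (2).

Altogether, the probability in (1) is at most $4e^{-M/5}+O(e^{-n^{1/5}})$. Since $M\ge\alpha^3\mu k/16$ and $k\le k_0$, this proves (1) for large $\mu$ and $n$. ∎

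## 4. The graph at a quiet time

Keep $\alpha,\tau,\sigma$ as above, and put
$$\ell=\omega^{-1}\log(1/\alpha),\qquad q=(1-e^{-\sigma})e^{-\ell},\qquad h_\alpha=q/4,\qquad\zeta_\alpha=\alpha q .$$
Note that $\zeta_\alpha\le\alpha\sigma$. Call a time $t$ *$\alpha$-quiet* if
$$t\ge\tau+\tfrac12,\qquad N(t)\le2\alpha n,\qquad\Theta(t)\le\zeta_\alpha .$$

**Proposition 5.** There are $\alpha_0,C_1>0$, depending only on $\omega$, with the following property. Let $\alpha\le\alpha_0$ and $\mu\ge\mu_0(\omega,\alpha)$, and start from any state satisfying $(*)$. Very likely, at every $\alpha$-quiet time $t$:

(A) $2p\,e_t(B)\le|B|+C_1\alpha n$ for every $B\subset V$.

(B) Some $B_0\subset V$ has $|B_0|\ge h_\alpha n$ and $\operatorname{vol}_t(B_0)\le\mu|B_0|/4$.

*Proof.* Take $\mu$ so large that $\sqrt\mu\le\zeta_\alpha\mu$. Our concentration estimates are uniform in time, so we may fix any $\alpha$-quiet $t$.

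An edge of $G_0$ is *intact* until the first attempt on it. Let $y_v(s)$ count the intact edges from $v$ to infected ordinary vertices, whatever the state of $v$. Let $K_v$ and $D_v$ count the upward and downward jumps of $y_v$. These are unit jumps because the graph is simple. We have
$$\hat K_v(t)\ge\sum_{\substack{u\text{ ordinary}\\ uv\text{ intact at }t}}H_u(t),\qquad \hat D_v(t)=\int_0^ty_v\,(1+\omega\mathbf 1_{v\notin I_s})\,ds.\tag{3}$$
Since $t$ is quiet, $\sum_vy_v(t)\le\zeta_\alpha\mu n$.

**Step 1: hubs.** For a hub $z$, let $s_z$ be the least $s\in[0,t]$ such that $z$ is infected for total time at most $1/2$ during $[s,t]$. If $s_z>0$, this total is exactly $1/2$. Call $z$ *light* if $s_z=0$. Put
$$k_z=y_z(s_z)+K_z(t)-K_z(s_z),$$
so that $y_z\le k_z$ on $[s_z,t]$.

By Lemma 1(a), $z$ recovers $O(n^{2/3})$ times in $(s_z,t]$. So it is infected $O(n^{2/3})$ times there, and $H_z(t)-H_z(s_z)=O(n^{2/3})$. In particular
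$$\int_{s_z}^ty_z\mathbf 1_{z\notin I_s}\,ds=O(n^{2/3}).$$
By the formula for $\hat D_z$ and Lemma 1(a),
$$k_z-y_z(t)=D_z(t)-D_z(s_z)\le k_z/2+O(n^{2/3}).$$
Summing over the $O(n^{1/4})$ hubs gives
$$\sum_{z\text{ hub}}k_z\le2\zeta_\alpha\mu n+o(n).\tag{4}$$

**Step 2: most edges are untouched.** Discard the following edges of $G_0$.

- Edges not intact at $t$. By Lemma 2(i), there are at most $C\alpha\mu n$.
- Intact edges that have been S–I for total time at least $1/2$. There are at most $2\int_0^t X\le C\alpha\mu n$.
- Intact edges with an infected endpoint at $t$. There are at most $\zeta_\alpha\mu n$.
- Edges that, while intact, turned from S–I to S–S through the recovery of an ordinary vertex. The process counting these changes has jumps at most $\Delta$ and compensator at most $\int_0^t X$. So there are at most $C\alpha\mu n$.
- Edges between hubs. There are $O(n^{1/2})$.
- Intact edges from a hub $z$ to an ordinary vertex that is infected at some time in $[s_z,t]$. There are at most $\sum_zk_z$.

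In total we have discarded at most $C\alpha\mu n$ edges.

A remaining edge between two ordinary vertices is S–S at time $t$ and never turned S–S. So both its endpoints lie in $U_t$.

On a remaining edge between an ordinary $u$ and a hub $z$, the vertex $u$ is susceptible throughout $[s_z,t]$. If $s_z>0$, the edge would have been S–I for time $1/2$ and so discarded. Hence $z$ is light and $u\in U_t$.

It follows that the ordinary vertices outside $U_t$ have total initial degree at most $C\alpha\mu n$. By $(*)$,
$$|I_0|\le n/5+C\alpha n/\theta+o(n)\le n/4$$
if $\alpha_0$ is small. So if $|I_0|>n/4$, there is very likely no quiet time and nothing to prove. Assume from now on that $|I_0|\le n/4$.

**Step 3: most edges join exposed survivors.** Apply Lemma 4 with $\gamma=q/12\le\alpha$, and discard the edges at cold ordinary vertices. Let $U^*$ be the set of ordinary vertices of $U_t$ that are not cold. Then $H_u(t)\ge\sigma$ for all $u\in U^*$.

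For a light hub $z$, (3) gives
$$\sigma\,\#\{u\in U^*:uz\text{ intact at }t\}\le\hat K_z(t)\le k_z+n^{2/3}.$$
By (4) and $\zeta_\alpha\le\alpha\sigma$, there are at most $3\alpha\mu n$ such edges in total.

Therefore the graph $\Gamma$ of edges inside $U^*$ that are intact at $t$ satisfies
$$|E(\Gamma)|\ge m-C\alpha\mu n.\tag{5}$$
It is a subgraph of both $G_0$ and $G_t$.

**Step 4: proof of (A).** Stop $K_v$ and $D_v$ at the first time $s\geq 0$ with $v\notin U_s$. The stopped sum $\sum_v D_v$ has compensator at most $(1+\omega)\int_0^t X$. Since $K_v\le D_v+d_v$, both stopped sums are at most $C\mu n$. Both have jumps at most $\Delta$. By Lemma 1(b),
$$\sum_{v\in U_t}\big(|K_v(t)-\hat K_v(t)|+|D_v(t)-\hat D_v(t)|\big)\le C\sqrt\mu\,n .$$

For $v\in U^*$ we have $K_v(t)\le D_v(t)+y_v(t)$ and $\hat D_v(t)\le H_v(t)/p$. So (3) gives
$$\sum_{u:\,uv\in\Gamma}H_u(t)\le\frac{H_v(t)}p+\epsilon_v,\qquad\text{where }\epsilon_v\ge0,\quad\sum_v\epsilon_v\le C\zeta_\alpha\mu n .$$
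Divide by $H_v(t)\ge\sigma$ and sum over $v\in B\cap U^*$. Each edge $uv$ of $\Gamma$ inside $B$ contributes $H_u/H_v+H_v/H_u\ge2$ to the left side. Hence
$$2e_\Gamma(B)\le|B|/p+C\alpha\mu n .$$
By (5), $e_t(B)\le e_\Gamma(B)+C\alpha\mu n$. Since $p\mu\le2$, this proves (A).

**Step 5: proof of (B).** By the standard random time-change construction, we may realise the process with the following independent exponential variables.

- For each initially susceptible $v$, the first infection occurs when $H_v$ reaches $\xi_v\sim\mathrm{Exp}(1)$.
- Its first infectious period has length $L_v\sim\mathrm{Exp}(1)$.
- For each $e\in G_0$, the first attempt occurs when its total time as an S–I edge reaches $\rho_e\sim\mathrm{Exp}(\omega)$.

Call $e$ *slow* if $\rho_e>\ell$. This has probability $\alpha$. Let $a_v$ count the slow edges at $v$, and let $d_v(B)$ count the $G_0$-neighbours of $v$ in $B$.

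At least $n/2$ initially susceptible vertices have $d_v\le4\mu$. Let $B_1$ consist of those among them with $\xi_v<\sigma$ and $L_v>\ell$. Each is included independently with probability $q$. With probability $1-e^{-\Omega(n)}$,
$$\frac{qn}3\le|B_1|\le2qn,\qquad\sum_{v\in B_1}a_v\le2\alpha q\mu n,\qquad\sum_u\big(d_u(B_1)-qd_u\big)_+\le2\sqrt\mu\,n.\tag{6}$$
Indeed, the first mean lies in $[qn/2,qn]$, the second is at most $\alpha q\mu n$, and the third is at most $\sum_u\sqrt{d_u}\le\sqrt\mu\,n$. Each of the $O(n)$ independent indicators changes these quantities by at most $4\mu$, so the bounded differences inequality applies.

Put $B_0=B_1\setminus U_t$. A vertex $v\in B_1\cap U_t$ has $H_v(t)\le\xi_v<\sigma$, so it is cold. By Lemma 4,
$$|B_0|\ge qn/3-\gamma n=h_\alpha n .$$

The vertices of $B_0$ that are infected at time $t$ have total degree at most $\zeta_\alpha\mu n$. Any other $v\in B_0$ has completed its first infectious period, of length greater than $\ell$. During that period, every non-slow edge of $G_0$ from $v$ to $U_t$ had an attempt. Unless the attempt was cancelled, $v$ lost the edge. By Lemma 2(iii),
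$$\operatorname{vol}_t(B_0)\le\zeta_\alpha\mu n+\sum_{v\in B_1}\big(d_v(V\setminus U_t)+a_v+g_v(t)\big)+o(n).$$

By (5), $\operatorname{vol}_0(V\setminus U_t)\le C\alpha\mu n$. So (6) gives
$$\sum_{v\in B_1}d_v(V\setminus U_t)=\sum_{u\notin U_t}d_u(B_1)\le C\alpha q\mu n+2\sqrt\mu\,n .$$
Bound the other two sums by (6) and Lemma 2(ii). For small $\alpha_0$ we obtain
$$\operatorname{vol}_t(B_0)\le C\alpha q\mu n\le q\mu n/16\le\mu|B_0|/4 .\qquad∎$$

## 5. Proof of Theorem 2

Choose, in this order,
$$\alpha_1=\min(\alpha_0,\varepsilon/2),\qquad h=h_{\alpha_1},\qquad\alpha_2=\min\Big(\alpha_1,\frac h{8C_1}\Big),\qquad\delta=\frac h8,$$
$$\zeta=\min\Big(\frac{\zeta_{\alpha_1}}2,\ \frac{\zeta_{\alpha_2}}2,\ \frac{\alpha_2}{8(1+\omega)}\Big),$$
and then take $\mu$ large.

Whp there are at most $n^2T$ infections by time $T$, and $(*)$ holds throughout by Lemma 3. Since $n^2T\,2^{-n^{1/6}}\to0$, the strong Markov property and a union bound show that whp both of the following hold.

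- The conclusion of Proposition 5 holds, for $\alpha_1$ and for $\alpha_2$, for the process restarted at each infection time up to $T$.
- For each integer $j\le T$ with $\int_j^{j+1}\Theta<\zeta$, at most $\alpha_2n/2$ infections occur in $(j,j+1]$. This follows from Lemma 1(a), because $\lambda X\le2(1+\omega)n\Theta$.

Suppose that some integer $j\le T$ has $N(j)\ge\varepsilon n$ and $\int_j^{j+1}\Theta<\zeta$. Choose $t\in[j+\frac12,j+1]$ with $\Theta(t)\le2\zeta$.

For $i=1,2$, restart the process at infection number $N(j)-\lceil\alpha_in\rceil$. Then $t$ is $\alpha_i$-quiet for the restarted process. Take $B_0$ from (B) for $\alpha_1$, and apply (A) for $\alpha_2$ to $B=V\setminus B_0$:
$$\begin{aligned}
n-|B_0|+\frac{hn}8\ &\ge\ 2p\,e_t(B)\ \ge\ 2p\Big(m-\frac{\mu|B_0|}4\Big)\\
&=R\Big(n-\frac{|B_0|}2\Big)-O(1)\ \ge\ n-\frac{|B_0|}2-\frac{hn}8-O(1).
\end{aligned}$$
Thus $|B_0|\le hn/2+O(1)$, contradicting $|B_0|\ge hn$. ∎

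## 6. From weighted to unweighted prevalence

**Lemma 6.** For each $\zeta\in(0,1)$ there is $\zeta'=c\zeta$ such that whp the following holds for every integer $j\le T$. The interval $[j,j+n^2/2]$ contains either a time with $|I_t|\ge\zeta'n$, or an interval $[i,i+1]$ with $i$ an integer and $\int_i^{i+1}\Theta<\zeta$.

So (E1) whp implies (E2), after decreasing $\zeta$ by a constant factor.

*Proof.* Consider states with $|I|\le n/2$, and let $Y$ be the number of I–I edges. Write S–I edges as $uz$ with $u$ susceptible. Define
$$F_1=\sum_{\text{S–I edges }uz}\frac{\deg z+\mu}{\deg u+\deg z+2\mu},\qquad F_2=\sum_v(\deg v)^2,\qquad \Sigma=\sum_{\substack{\text{S–I edges }uz\\ \deg u<n/5}}\deg z .$$
We bound the contributions to $\mathcal LF_1$.

- Recoveries contribute at least $Y-X$, because the two possible weights of an edge sum to $1$.
- An infection of $u$ occurs at rate $\lambda x_u\le\lambda\deg u$ and removes the S–I edges at $u$. If $\deg u<n/5$, the resulting loss rate is at most $\lambda\sum_z(\deg z+\mu)$, summed over these edges. Otherwise these edges have total weight at most $10\mu$. The contribution is therefore at least $-\lambda\Sigma-CX$.
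- A given S–I edge $uz$ is rewired at rate at most $\omega$, costing at most $1$. The degree of $z$ falls at rate at most $\omega\deg z$, costing at most $1/\deg z$. The degree of $u$ rises at rate at most $\omega\mu$, costing at most $1/\mu$. The contribution is at least $-3\omega X$.

A rewiring of $uz$ to $uw$ changes $F_2$ by $2(\deg w-\deg z+1)$. The target has mean degree at most $2\mu$. If $\deg u<n/5$, the attempt succeeds with probability at least $1/2$. So $\mathcal LF_2\le C\mu X-\omega\Sigma$.

Combining these bounds, $\mathcal L(F_1-\lambda F_2/\omega)\ge Y-C_2X$ for some $C_2=C_2(\omega)$. Also $\mathcal L|I|=\lambda X-|I|$. Hence
$$F=F_1-\frac\lambda\omega F_2+\frac{C_2+1}\lambda|I|$$
satisfies
$$\mathcal LF\ge X+Y-C_3\mu|I|\ge\tfrac12\mu n\Theta-C_3\mu|I|,\qquad|F|=O(n^2),$$
for some $C_3=C_3(\omega)\ge1$.

Put $\zeta'=\zeta/(4C_3)$. From any state, let $\nu$ be the first time at which one of the two alternatives has occurred. Optional stopping gives, for every $s$,
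$$O(n^2)\ge\tfrac12\mu n\zeta\,\big(\mathbb E[\nu\wedge s]-1\big)-\tfrac14\mu n\zeta\,\mathbb E[\nu\wedge s].$$
So $\mathbb E\nu=O(n)$, uniformly in the starting state. Restarting at integer times gives $\mathbb P(\nu>n^2/2)\le e^{-\Omega(n)}$. A union bound over $j$ finishes the proof. ∎

## 7. Proof of Theorem 1

Whp $G(n,m)$ has no hubs and satisfies
$$\sum_v|d_v-\mu|\le2\sqrt\mu\,n,\qquad e_0(B)\le\frac{\mu|B|^2}n+2n\quad\text{for all }B\subset V.\tag{7}$$
The first bound follows from the Poisson limit of the empirical degree distribution. For the second, Chernoff's bound gives failure probability at most $2^{-2n}$ for each $B$.

For large $\mu$, (7) implies the hypothesis of Theorem 2. We prove each part with its own constants and take minima at the end. By Lemma 6, only (E1) needs checking.

**Part (c).** If $N(3n)\ge n$, apply Theorem 2 with $\varepsilon=1$. Otherwise there are at most $2n$ recoveries by time $3n$, so $\int_0^{3n}|I|\le2n+o(n)$ by Lemma 1(a). Then the epidemic is extinct by time $3n$, and it dies out.

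**Part (a).** By (7), at least $\mu n/5$ edges initially have an infected endpoint. Such an edge can lose this property only after an attempt on it, or by turning from S–I to S–S through a recovery while intact.

While $N(t)\le2\varepsilon n$, each of these affects at most $C\varepsilon\mu n$ edges, as in Step 2 above. For a small $\varepsilon=\varepsilon(\omega)$, it follows that $\Theta(t)\ge1/10$ while $N(t)\le2\varepsilon n$.

Apply Theorem 2 with this $\varepsilon$, and decrease $\zeta$ so that $\zeta\le1/10$ and $4(1+\omega)\zeta\le\varepsilon$. This covers all $j$ with $N(j)\ge\varepsilon n$.

If $N(j)<\varepsilon n$ and $\int_j^{j+1}\Theta<\zeta$, then $N(j+1)\le2\varepsilon n$ by Lemma 1(a). So $\Theta\ge1/10$ on $[j,j+1]$, a contradiction.

**Part (b).** Let $\alpha=c_1\eta$ with $c_1=c_1(\omega)$ small, and take $\mu\ge\alpha^{-4}$. Put $c_0=c_1/4$, so that $|I_0|\le\eta\alpha n/4$.

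Suppose that the $\lceil\alpha n\rceil$-th infection occurs, at time $\tau$. All counts below are up to $\tau$. Let $B=V\setminus U_\tau$, so that $|B|\le|I_0|+\lceil\alpha n\rceil\le2\alpha n$. By (7) and Lemma 2(ii),
$$e_0(B)+\sum_{v\in B}g_v(\tau)\le C\alpha^2\mu n.\tag{8}$$

A successful attempt whose keeper has been infected before removes an edge inside $B$. The left side of (8) bounds the number of such removals. By Lemma 2(iii) and comparison of compensators, there are at most $C\alpha^2n$ reinfections. By (7), the set $B'$ of reinfected vertices has $\operatorname{vol}_0(B')\le C\alpha^2\mu n$.

Each successful attempt moves one edge-end away from a vertex of $B$. At most $\sum_{v\in B}g_v(\tau)$ of these moves concern an end that has moved before. At most $\operatorname{vol}_0(B')$ are first moves from $B'$. Every other move is a first move made during the first infectious period of its vertex.

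Let $M_1$ count all first moves made during first infectious periods. Let $M_2$ count the ends still unmoved when their vertex first recovers. Then $\hat M_1\le\omega\hat M_2$ and $M_1+M_2\le\operatorname{vol}_0(B)$. By Lemma 1(a),
$$M_1\le\frac\omega{1+\omega}\operatorname{vol}_0(B)+o(n).$$

Counting all attempts with Lemma 2, and using (7), we obtain
$$\frac\omega\lambda\,\alpha n\le\frac{\omega\mu}{1+\omega}\,(\alpha n+|I_0|)+C\alpha^2\mu n .$$
This implies $1\le(1-\eta)(1+\eta/4)+C\alpha$, which is false for small $c_1$. So whp there are at most $\alpha n$ infections, and the epidemic dies out as in part (c).

**Part (d).** We use the usual comparison with an SIR epidemic with edge deletion, as in [J+]. Let $L_u$ be the length of the first infectious period of $u$. Give each ordered pair independent variables $E_{uv}\sim\mathrm{Exp}(\lambda)$ and $A_{uv}\sim\mathrm{Exp}(\omega)$.

If $uv\in G_0$ and $u$ is infected before $v$, use these variables as the delays to transmission and to the first attempt on $uv$, until either endpoint changes state. Call the edge $(u,v)$ *open* if $E_{uv}<\min(L_u,A_{uv})$. Every vertex reachable from vertex $1$ along open edges is eventually infected.

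Put $\varepsilon=\eta/4$. We can couple the graphs so that whp $G(n,m)$ contains $G(n,(1-\varepsilon)\mu/n)$. Until $\varepsilon n$ further vertices are found, the exploration of open edges dominates a Galton–Watson process. Its offspring variance is bounded, and its mean tends to
$$(1-\varepsilon)^2\frac{\lambda\mu}{1+\omega+\lambda},$$
which exceeds $1$ for large $\mu$. So at least $\varepsilon n$ infections occur with probability bounded away from $0$.

By Theorem 2 with this $\varepsilon$, the probability of having $\varepsilon n$ infections and dying out tends to $0$. Hence the second alternative of part (c), whose constant $\zeta$ does not depend on $\eta$, has probability bounded away from $0$. ∎
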